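\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,bbm}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{hyperref}

\renewcommand{\d}{\mathrm d}
\newcommand{\I}{\mathrm i}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\id}{\mathbbm{1}}
\renewcommand{\O}{\mathcal O}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title{A reflection proof of the hard-edge tacnode limit\\ for the restricted Aztec diamond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
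\sloppy

\begin{abstract}
Remove the top corner of the Aztec diamond along a line which is asymptotically tangent to the arctic circle.
Ferrari and Vet\H o proved that, in a uniform domino tiling of the remaining region, the boundary of the north polar region converges to the Airy$_2$ process conditioned to lie under a parabola, and they computed its continuum statistics and finite dimensional distributions.
We give a short proof of these results.
The reflection principle, applied to the lattice paths of the tiling, gives an exact determinant which already has the form of the limit.
Its asymptotic analysis needs one contour integral over a circle and Donsker's theorem on a fixed interval.
No regularity of the test function is required.
\end{abstract}

\section{Introduction and main results}

A uniform domino tiling of a large Aztec diamond~\cite{EKLP92} is frozen near the four corners and disordered inside the inscribed circle~\cite{JPS98}.
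The tiling can be encoded by non-intersecting lines, the highest of which traces the boundary of the frozen region in the north~\cite{Jo02}.
Johansson~\cite{Jo05} showed that the fluctuations of this line are described by the Airy$_2$ process $\mathcal A_2$ of~\cite{PS02}.

A different limit, the hard-edge tacnode process, appears when non-intersecting lines are kept on one side of a wall which touches their limit shape.
It was studied for squared Bessel paths in~\cite{D13,DV15} and for Brownian bridges in~\cite{FV17,LW17}.
Ferrari and Vet\H o conjectured in~\cite{FV17}, and proved in~\cite{FV21}, that it also governs the Aztec diamond with its top corner removed.
The difficulty is that the wall constrains the top line along its whole length.
Finite dimensional convergence does not control such an event.
Neither does uniform convergence on compact sets, which for related line ensembles can be obtained from the Gibbs property~\cite{CH14,DNV19}.

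In this paper we reprove the two main theorems of~\cite{FV21} by treating the wall exactly, before any limit is taken.
Along the way we remove the differentiability assumptions of~\cite{FV21}, and we obtain a formula for the number of tilings of the restricted domain, see Remark~\ref{rem:count}.

\subsubsection*{The Aztec diamond model}

Let $A_n$ be the union of the unit lattice squares contained in $\{|x|+|y|\le n+1\}$.
Color the squares like a chessboard, with white squares along the north-west side.
A horizontal domino is called north or south according as its left square is white or black.
Given a tiling, draw a step $(2,0)$ through the center of each south domino.
Through the center of each vertical domino draw a step $(1,1)$ if its upper square is white, and a step $(1,-1)$ otherwise.
This is a bijection between tilings and families of $n$ non-intersecting lines in $A_n$ with these three steps, where line $a\in\{1,\dots,n\}$ runs from $(-a,a-n-\frac12)$ to $(a,a-n-\frac12)$, see~\cite{Jo02,BvL13}.
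We write $X_n:[-n,n]\to\R$ for the top line of a uniform tiling.

\subsubsection*{The main results}

Fix $R\in\R$ and set
\begin{equation}\label{scales}
\sigma=2^{-5/6}n^{1/3},\qquad \tau=2^{-1/6}n^{2/3},\qquad r=n/\sqrt2+R\sigma.
\end{equation}
The restricted domain consists of the squares of $A_n$ which lie in the half-plane $y\le r$.
Filling the missing triangle with north dominoes identifies its tilings with those tilings of $A_n$ in which no line enters the triangle.
Hence the top line $X_n^R$ of the restricted model is $X_n$ conditioned on the event
\begin{equation}
W_n=\{\max X_n<\lfloor r\rfloor\}.
\end{equation}
We rescale it as $X_n^{R,\rm resc}(t)=(X_n^R(\tau t)-n/\sqrt2)/\sigma$.

The limit is described in the notation of~\cite{FV17,FV21}. For any $c>-t$, let
\begin{equation}\label{Ait}
\Ai^{(t)}(x)=e^{2t^3/3+tx}\Ai(t^2+x)=\frac1{2\pi\I}\int_{c+\I\R}\d w\,e^{w^3/3+tw^2-xw},
\end{equation}
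and put
\begin{equation}\begin{gathered}
\Phi_t^\xi(u)=\Ai^{(t)}(R+\xi+u)-\Ai^{(t)}(R+\xi-u),\qquad \Psi_t^\xi(u)=\Phi_{-t}^\xi(u),\\
K_0(\xi,\zeta)=2^{-1/3}\Ai\big(2^{-1/3}(2R+\xi+\zeta)\big).
\end{gathered}\end{equation}
Let $b$ be a Brownian motion with variance $2$ per unit time. For a function $h$, define
\begin{equation}\label{defT}
T^h_{t_1,t_2}(u,v)\,\d v=\P_{b(t_1)=u}\big(b\le h\text{ on }[t_1,t_2],\ b(t_2)\in\d v\big).
\end{equation}
The continuous functions lying below $h$ form a closed set, so this makes sense for every $h$.
For $u,v\le0$, the hard-edge tacnode kernel is
\begin{equation}\label{defKext}
K^\ext(s,u;t,v)=-\id_{s<t}T^0_{s,t}(u,v)+\int_{\R_+}\d\xi\int_{\R_+}\d\zeta\,\Psi_s^\xi(u)(\id-K_0)^{-1}(\xi,\zeta)\Phi_t^\zeta(v),
\end{equation}
and we abbreviate $K_{s,t}=K^\ext(s,\cdot\,;t,\cdot)$.
Fredholm determinants are defined by their series, so they are invariant under conjugation of the kernel.
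The next two statements are Theorems~1.1 and~1.2 of~\cite{FV21}, the first one without its regularity assumption.

\begin{theorem}\label{thm:continuum}
Let $t_1<t_2$ and let $g:\R\to\R$ be bounded below.
Suppose that $h(t)=g(t)-t^2-R$ is non-positive and vanishes outside $[t_1,t_2]$. Then
\begin{equation}\label{continuum}\begin{aligned}
\lim_{n\to\infty}\P\big(X_n^{R,\rm resc}(t)\le g(t)-t^2,\ t\in[t_1,t_2]\big)
&=\frac{\P(\mathcal A_2(t)\le g(t)\text{ for all }t\in\R)}{\P(\mathcal A_2(t)\le R+t^2\text{ for all }t\in\R)}\\
&=\det\big(\id-K_{t_1,t_1}+T^h_{t_1,t_2}K_{t_2,t_1}\big)_{L^2(\R_-)}.
\end{aligned}\end{equation}
\end{theorem}

\begin{theorem}\label{thm:fdd}
Let $t_1<\dots<t_k$ and $u_1,\dots,u_k\le R$, and let $E=\bigcup_{i=1}^k\{t_i\}\times[u_i-R,0]$. Then
\begin{equation}\label{fdd}
\lim_{n\to\infty}\P\big(X_n^{R,\rm resc}(t_i)\le u_i,\ i=1,\dots,k\big)=\det\big(\id-K^\ext\big)_{L^2(E)}.
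\end{equation}
\end{theorem}

\begin{remark}
Our $T^h$ is the operator denoted by $T^{g-R}$ in~\cite{FV21}.
The lower bound on $g$, which is also used in the proof given there, excludes only a degenerate case.
If $\inf g=-\infty$, no continuous function lies below $g$, and the first equality in \eqref{continuum} reads $0=0$.
The last determinant is then to be read as the limit over the truncations $\max(h,-j)$ as $j\to\infty$, and this limit is $0$ by the theorem.
\end{remark}

\subsubsection*{The method}

By a \emph{barrier} on $[t_1,t_2]$ we mean a bounded function $h\le0$ which vanishes outside this interval.
Given a barrier, let
\begin{equation}\begin{gathered}
\cX_n(t)=\frac{X_n(\tau t)-r}\sigma,\qquad H_n=\{\cX_n\le h\text{ on }[t_1,t_2]\},\\
\cC=\Big\{\sup_{[t_1,t_2]}b\le0<\sup_{[t_1,t_2]}(b-h)\Big\}.
\end{gathered}\end{equation}
Define $L_h=\Phi_{t_1}(T^0_{t_1,t_2}-T^h_{t_1,t_2})\Psi_{t_2}$, that is,
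\begin{equation}\label{defLh}
L_h(\xi,\zeta)=\int_{\R_-}\d u\,\Phi_{t_1}^\xi(u)\,\E_{b(t_1)=u}\big[\id_\cC\,\Psi_{t_2}^\zeta(b(t_2))\big].
\end{equation}
The probabilities on the left of \eqref{continuum} and \eqref{fdd} have the form $\P(W_n\cap H_n)/\P(W_n)$.
Both theorems are deduced from the following one.

\begin{theorem}\label{thm:key}
For every barrier $h$,
\begin{equation}\label{key}
\lim_{n\to\infty}\P(W_n\cap H_n)=\det(\id-K_0-L_h)_{L^2(\R_+)}.
\end{equation}
In particular, the choice $h=0$ gives $\P(W_n)\to\det(\id-K_0)_{L^2(\R_+)}$.
\end{theorem}

The proof in~\cite{FV21} starts from the correlation kernel of a sheared line ensemble, turns it into a path integral kernel on a bounded time window, and rewrites the latter with hitting times.
The window is then extended to the whole line, which takes steepest descent estimates in several macroscopic regimes.
The reflection principle enters only at the end, for the limit process.

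We reflect first.
The steps $(1,\pm1)$ and $(2,0)$ are symmetric and cannot jump over a horizontal wall, so the paths which hit the wall can be counted exactly.
In a binomial basis, the matrix counting all paths becomes the identity, and the matrix counting the paths which hit the wall becomes a Hankel matrix that converges to $K_0$.
What is left are the paths which avoid the wall but cross the barrier, and they give $L_h$.
The time interval $[t_1,t_2]$ stays fixed throughout, and no correlation kernel is needed at finite $n$.

Several ingredients are borrowed.
The binomial basis amounts to the row and column operations by which Bosio and van Leeuwen~\cite{BvL13} count the tilings of the full diamond; see~\cite{EF05} for an earlier count based on the same paths.
Reflection was used in~\cite{CQR13} to obtain $K_0$ from the Airy$_2$ process, and in~\cite{NR17,FV17} for finitely many Brownian bridges.
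The splitting $K_0+L_h$, and the passage from a ratio of determinants to a single one, are from~\cite{FV17,FV21}.
Random walks appear inside the kernels of~\cite{MQR21,FV21}.
The algebra in the proof of Theorem~\ref{thm:fdd} is a simple case of the identity of~\cite{BCR15}.
Airy asymptotics for coefficients of powers of a Blaschke factor, such as our Hankel entries, are studied in~\cite{BFZ21}.
We prove below what we need from all of these.

The determinant formulas in \eqref{continuum} and \eqref{fdd} are obtained without any result on the Airy$_2$ process.
To recognize the middle expression in \eqref{continuum}, and only there, we quote two classical facts.
Recall that $\mathcal A_2$ has continuous paths and that its one-point law has no atoms. Let $\cX(t)=\mathcal A_2(t)-t^2-R$.

\begin{theorem}\label{thm:quoted}\leavevmode
\begin{itemize}
\item[(a)] {\rm(Theorem~1.1 of~\cite{Jo05}.)} The finite dimensional distributions of $\cX_n$ converge to those of $\cX$.
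\item[(b)] {\rm(\cite{Jo03,FS05}; see Theorem~1 of~\cite{CQR13} for this normalization.)} With $F_{\rm GOE}$ the GOE Tracy--Widom distribution function,
$\P(\cX\le0\text{ on }\R)=F_{\rm GOE}(2^{2/3}R)=\det(\id-K_0)_{L^2(\R_+)}$.
\end{itemize}
\end{theorem}

The auxiliary results of~\cite{FV21} on the sheared ensemble and on hitting times are neither used nor reproved here.

\subsubsection*{Outline}

Section~\ref{s:exact} contains the exact formula for $\P(W_n\cap H_n)$.
In Section~\ref{s:asymp} we state two asymptotic propositions and deduce Theorem~\ref{thm:key}.
Theorems~\ref{thm:continuum} and~\ref{thm:fdd} follow in Section~\ref{s:ident}, and the two propositions are proved in Section~\ref{s:proofs}.

\section{Reflection and random walk representation}\label{s:exact}

Shift the lines upwards by $n+\frac12$.
A \emph{vertex} is now a point $(x,y)\in\Z^2$ with $x+y$ even, and a \emph{path} is a polygonal line through vertices with steps $(1,\pm1)$ and $(2,0)$.
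We add a path of length zero at the origin, which keeps the other paths inside the diamond.
Tilings then correspond to families of disjoint paths from the sources $(-a,a)$ to the sinks $(a,a)$, where $0\le a\le n$.
The event $W_n$ says that no path of the family reaches the height
\begin{equation}
m=n+\lfloor r\rfloor+1,
\end{equation}
and $H_n$ says that no path has a point strictly above the graph of
\begin{equation}\label{curve}
x\mapsto n+\tfrac12+r+\sigma h(x/\tau)=m+\sigma h(x/\tau)+\O(1),\qquad x\in[t_1\tau,t_2\tau].
\end{equation}
We take $n$ large, so that in particular $m>n$.
Call a path \emph{high} if it reaches the height $m$.
Call it \emph{crossing} if it is not high but has a point strictly above the graph of \eqref{curve}.
Let $G(a,a')$, $G^{\rm high}(a,a')$ and $G^{\rm cr}(a,a')$ be the numbers of all paths, of high paths and of crossing paths from $(-a,a)$ to $(a',a')$.

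The paths which are neither high nor crossing are exactly the paths of a subgraph of the lattice.
By planarity, a disjoint family must join each source $(-a,a)$ to the sink $(a,a)$.
The Lindstr\"om--Gessel--Viennot lemma~\cite{Li73,GV85} therefore gives
\begin{equation}\label{LGV}
\P(W_n\cap H_n)=\frac{\det(G-G^{\rm high}-G^{\rm cr})}{\det G}.
\end{equation}

Let $\rho=\sqrt2-1$, $\alpha=1+\sqrt2z$ and $\beta=1+\sqrt2/z$.
For a vertex $(x,y)$ and an integer $k\ge0$, define
\begin{equation}\label{deff}
f_k(x,y)=\oint_{|z|=1}\frac{\d z}{2\pi\I z}\,z^{-k}(\rho\alpha)^{\frac{x+y}2}(\rho\beta)^{\frac{x-y}2},\qquad
F_k(x,y)=f_k(x,y)-f_k(x,2m-y).
\end{equation}
We change basis with the matrix $M(k,a)=2^{-k/2}(-1)^{k-a}\binom ka$, $0\le k,a\le n$.
By the binomial theorem,
\begin{equation}\label{binomial}
\sum_aM(k,a)\alpha^a=z^k,\qquad\sum_aM(k,a)\beta^a=z^{-k}.
\end{equation}

\begin{lemma}\label{lem:count}
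We have $MGM^\top=\id$ and $(MG^{\rm high}M^\top)(k,l)=f_{k+l}(0,2m)$.
Moreover, let $(x,y)$ be a vertex with $|x|\le y<m$, and let $N_a(x,y)$ be the number of paths from $(-a,a)$ to $(x,y)$ which are not high. Then
\begin{equation}\label{MN}
\sum_aM(k,a)N_a(x,y)=\rho^{-x}F_k(x,y).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Let $p\ge0$ and $q\in\Z$.
A path with displacement $(p+q,p-q)$ has $p$ steps which go up or horizontally, and around them $p+1$ possibly empty runs of down steps.
Its horizontal and down steps number $q$ in total.
So the number of such paths is
\begin{equation}\label{Delannoy}
[w^q]\,\frac{(1+w)^p}{(1-w)^{p+1}}=\oint_{|z|=1}\frac{\d z}{2\pi\I z}\,\alpha^p\beta^q.
\end{equation}
Here we substituted $w=1/\beta$ in Cauchy's formula, which gives $\frac{1+w}{1-w}=\alpha$ and $\frac{\d w}{w(1-w)}=\frac{\d z}z$; the only pole in the unit disk is at $z=0$.

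For paths from $(-a,a)$ to $(x,y)$ we have $p=\frac{x+y}2$ and $q=\frac{x-y}2+a$.
If $y<m$, then reflection after the first visit to the height $m$ maps the high paths among them bijectively to all paths from $(-a,a)$ to $(x,2m-y)$.
Together with \eqref{binomial} and \eqref{Delannoy}, this gives \eqref{MN}.
It also shows that the integrand in \eqref{Delannoy} is $\beta^a\alpha^{a'}$ for $G(a,a')$ and $(\alpha/\beta)^m\beta^{a+a'}$ for $G^{\rm high}(a,a')$.
By \eqref{binomial}, the change of basis turns these into $z^{l-k}$ and $(\alpha/\beta)^mz^{-k-l}$.
\end{proof}

We count the crossing paths with a random walk.
Since $2\rho+\rho^2=1$, we may give probability $\rho$ to each of the steps $(1,\pm1)$ and probability $\rho^2$ to the step $(2,0)$.
A path of horizontal length $\ell$ then has probability $\rho^\ell$.
Put $x_1=\lfloor t_1\tau\rfloor-1$ and $x_2=\lceil t_2\tau\rceil$.
For $y\in\Z$, let $\epsilon_y\in\{0,1\}$ be such that $(x_1+\epsilon_y,y)$ is a vertex.
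Under $\E_y$, the walk starts at this vertex and stops at its first vertex $(x',y')$ with $x'\ge x_2$.
Let $\cC_n$ be the event that the stopped walk is a crossing path.

\begin{proposition}\label{prop:exact}
For all large $n$,
\begin{equation}\label{exact}
\P(W_n\cap H_n)=\det\big(\delta_{kl}-f_{k+l}(0,2m)-L^{(n)}(k,l)\big)_{k,l=0}^n,
\end{equation}
where
\begin{equation}\label{defLn}
L^{(n)}(k,l)=\sum_{y<m}\rho^{2\epsilon_y}F_k(x_1-\epsilon_y,y)\,\E_y\big[\id_{\cC_n}F_l(-x',y')\big].
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
By \eqref{LGV} and Lemma~\ref{lem:count}, it remains to show that $MG^{\rm cr}M^\top=L^{(n)}$.
Slopes are bounded by one, so a crossing path has height $m-\O(n^{2/3})$ throughout the strip $x_1-1\le x\le x_2+1$.
Hence a crossing path from a source to a sink traverses the whole strip, and \eqref{MN} applies to its vertices in the strip and to their mirror images in the vertical axis.

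Cut such a path at its first vertex with $x\ge x_1$, say $(x_1+\epsilon_y,y)$, and at its first vertex $(x',y')$ with $x'\ge x_2$.
The middle piece is crossing, and the only constraint on the outer pieces is that they are not high.
If $\epsilon_y=1$, the first piece ends with a horizontal step from $(x_1-1,y)$.
So for both values of $\epsilon_y$ there are $N_a(x_1-\epsilon_y,y)$ possible first pieces.
By mirror symmetry there are $N_{a'}(-x',y')$ possible last pieces.
Each middle piece has probability $\rho^{x'-x_1-\epsilon_y}$. Therefore
\begin{equation}
G^{\rm cr}(a,a')=\sum_{y<m}N_a(x_1-\epsilon_y,y)\,\E_y\big[\id_{\cC_n}\rho^{x_1+\epsilon_y-x'}N_{a'}(-x',y')\big].
\end{equation}
Applying \eqref{MN} in $a$ and in $a'$ gives \eqref{defLn}.
\end{proof}

\begin{remark}\label{rem:count}
Without a barrier, the argument holds for all integers $m>n\ge1$.
The part of $A_n$ below the line $y=m-n-1$ thus has
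\begin{equation}\label{defB}
2^{n(n+1)/2}\det\big(\delta_{kl}-[z^{k+l}]B(z)^m\big)_{k,l=0}^n,\qquad B(z)=\frac\alpha\beta=\frac{z(1+\sqrt2z)}{z+\sqrt2},
\end{equation}
tilings. For $n=2$ this gives $1$ tiling if $m=3$ and $6$ tilings if $m=4$.
The function $B$ is a Blaschke product, which is the reason why a circle is a good contour in Section~\ref{s:proofs}.
\end{remark}

\section{Asymptotic statements}\label{s:asymp}

Let $\lambda=2-\sqrt2$ and $\kappa=\lambda\sigma$. We use the rescaled variables defined by
\begin{equation}\label{scaling}
x=\tau t,\qquad y=m+\sigma u,\qquad k=n-\kappa\xi,\qquad l=n-\kappa\zeta,
\end{equation}
and we write $v_n=(y'-m)/\sigma$ for the rescaled final height of the walk.
The following two propositions are proved in Section~\ref{s:proofs}.

\begin{proposition}\label{prop:f}
Fix $t_0>0$. There is a constant $C$ such that, for all large $n$, all vertices $(x,y)$ with $|t|\le t_0$ and all $0\le k,l\le n$,
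\begin{equation}\label{fbound}
\kappa|f_k(x,y)|\le Ce^{C|u|-\xi},\qquad\kappa|f_{k+l}(0,2m)|\le Ce^{-\xi-\zeta}.
\end{equation}
As $n\to\infty$, uniformly for $t,u,\xi,\zeta$ in bounded sets,
\begin{equation}\label{fconv}
\kappa f_k(x,y)-\Ai^{(t)}(R+\xi+u)\to0,\qquad\kappa f_{k+l}(0,2m)-K_0(\xi,\zeta)\to0.
\end{equation}
\end{proposition}

Letting $n\to\infty$ in \eqref{fbound}, we also get
\begin{equation}\label{Phibound}
|\Phi_t^\xi(u)|,\ |\Psi_t^\xi(u)|\le2Ce^{C|u|-\xi}\qquad\text{for }|t|\le t_0,\ \xi\ge0,\ u\in\R.
\end{equation}

\begin{proposition}\label{prop:walk}
Let $h$ be a barrier.
\begin{itemize}
\item[(a)] For every $\gamma>0$ there is a constant $C_\gamma$ such that
\begin{equation}\label{walkbound}
\E_y\big[\id_{\cC_n}e^{\gamma|v_n|}\big]\le C_\gamma e^{-\gamma|u|},\qquad
\E_{b(t_1)=u}\big[\id_\cC\,e^{\gamma|b(t_2)|}\big]\le C_\gamma e^{-\gamma|u|}.
\end{equation}
The first bound holds for all large $n$ and all $y<m$, and the second for all $u\le0$.
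\item[(b)] For all but countably many $u<0$, the following holds.
If the starting heights $y_n$ satisfy $(y_n-m)/\sigma\to u$, then $(\id_{\cC_n},v_n)$ converges in law to $(\id_\cC,b(t_2))$ with $b(t_1)=u$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
For $\xi,\zeta\ge0$, take $k=n-\lfloor\kappa\xi\rfloor$ and $l=n-\lfloor\kappa\zeta\rfloor$.
Let $K^{(n)}(\xi,\zeta)=\kappa f_{k+l}(0,2m)+\kappa L^{(n)}(k,l)$ if $k,l\ge0$, and let $K^{(n)}(\xi,\zeta)=0$ otherwise.
By Proposition~\ref{prop:exact}, $\P(W_n\cap H_n)=\det(\id-K^{(n)})_{L^2(\R_+)}$.
We claim that
\begin{equation}\label{claim}
K^{(n)}(\xi,\zeta)\to K_0(\xi,\zeta)+L_h(\xi,\zeta),\qquad|K^{(n)}(\xi,\zeta)|\le C'e^{-\xi-\zeta},
\end{equation}
with $C'$ independent of $n,\xi,\zeta$.
Given \eqref{claim}, Hadamard's inequality and dominated convergence in the Fredholm series prove \eqref{key}.

The Hankel term is covered by Proposition~\ref{prop:f}.
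In the other term we separate the two parities of $y$:
\begin{equation}\label{Riemann}
\kappa L^{(n)}(k,l)=\sum_{\epsilon\in\{0,1\}}\frac{\rho^{2\epsilon}}{2\lambda}\cdot\frac2\sigma\sum_{y<m,\ \epsilon_y=\epsilon}\kappa F_k(x_1-\epsilon,y)\,\E_y\big[\id_{\cC_n}\,\kappa F_l(-x',y')\big].
\end{equation}
With its factor $2/\sigma$, each inner sum is the integral of a step function of $u\in\R_-$ with steps of width $2/\sigma$.
By \eqref{fbound}, and by \eqref{walkbound} with $\gamma=C+1$, this function is bounded by a constant times $e^{-|u|-\xi-\zeta}$.
By \eqref{fconv} and Proposition~\ref{prop:walk}(b), it converges for almost every $u$ to the integrand of \eqref{defLh}.
The uniform integrability needed for the expectation is \eqref{walkbound} with $\gamma=2C$.
Since $1+\rho^2=2\lambda$, dominated convergence gives \eqref{claim}.
\end{proof}

\section{Identification of the limit}\label{s:ident}

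We use two standard rules, see~\cite{Si05}.
The determinant is multiplicative on trace class perturbations of the identity, and $\det(\id-UV)=\det(\id-VU)$ for Hilbert--Schmidt operators $U,V$.
The operator $K_0$ is trace class on $L^2(\R_+)$, because its kernel is smooth and decays exponentially with all its derivatives.

\begin{lemma}\label{lem:basic}
The operator $\id-K_0$ is invertible on $L^2(\R_+)$. For $s<t$ we have, on $\R_-$,
\begin{equation}\label{compat}
\Phi_s^\xi\,T^0_{s,t}=\Phi_t^\xi,\qquad T^0_{s,t}\Psi_t^\zeta=\Psi_s^\zeta.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
On $L^2(\R)$, the kernel $K_0$ defines a rescaled Airy transform $\mathcal U$, which is unitary.
Suppose that $K_0\varphi=\varphi$ in $L^2(\R_+)$.
Comparing norms, we see that $\mathcal U\varphi$ vanishes on $\R_-$.
But $\mathcal U\varphi$ is entire, since $\varphi$ is supported on $\R_+$ and $\Ai$ decays superexponentially to the right.
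Thus $\varphi=0$, and invertibility follows from the compactness of $K_0$.

A Gaussian integration in \eqref{Ait} shows that the transition kernel of $b$ over a time $\ell$ maps $\Ai^{(s)}$ to $\Ai^{(s+\ell)}$.
By the reflection principle, $T^0_{s,t}$ acts on odd functions as this kernel with $\ell=t-s$.
The functions $\Phi_s^\xi$ and $\Psi_t^\zeta$ are odd, which proves \eqref{compat}.
\end{proof}

The next proposition brings in the Airy$_2$ process.
It needs no tightness estimate.
We already know that $\P(W_n)$ has the right limit, and this forces the wall to be well approximated by finitely many of its points.

\begin{proposition}\label{prop:Airy}
For every barrier $h$,
\begin{equation}\label{Airy}
\det(\id-K_0-L_h)_{L^2(\R_+)}=\P(\cX\le h\text{ on }\R).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:Airy}]
Assume first that $h$ vanishes outside a finite set $S$, and let $Q\supset S$ be finite.
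On $W_n$ we have $\cX_n\le0$ everywhere, so $W_n\cap H_n=W_n\cap\{\cX_n\le h\text{ on }Q\}$ for large $n$. Hence
\begin{equation}
0\le\P(\cX_n\le h\text{ on }Q)-\P(W_n\cap H_n)\le\P(\cX_n\le0\text{ on }Q)-\P(W_n).
\end{equation}
By Theorems~\ref{thm:key} and~\ref{thm:quoted}, the limit $n\to\infty$ gives
\begin{equation}
0\le\P(\cX\le h\text{ on }Q)-\det(\id-K_0-L_h)\le\P(\cX\le0\text{ on }Q)-\P(\cX\le0\text{ on }\R).
\end{equation}
Let $Q$ increase to $S\cup\mathbb Q$.
Since $\cX$ is continuous, the right-hand side tends to $0$ and we obtain \eqref{Airy}.

For a general barrier, choose a sequence $(s_j,h(s_j))$ which is dense in the graph of $h$ over $[t_1,t_2]$.
Let $h_j$ equal $h$ on $\{s_1,\dots,s_j\}$ and $0$ elsewhere.
A continuous function lies below $h$ if and only if it lies below every $h_j$.
So the right-hand side of \eqref{Airy} for $h_j$ converges to the one for $h$, and the events $\cC$ for $h_j$ increase to the one for $h$.
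By \eqref{Phibound} and \eqref{walkbound}, it follows that $L_{h_j}\to L_h$ pointwise, with a common bound $C'e^{-\xi-\zeta}$.
The determinants then converge by Hadamard's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:continuum}]
By Theorem~\ref{thm:key} and Lemma~\ref{lem:basic},
\begin{equation}\label{ratio}
\lim_{n\to\infty}\frac{\P(W_n\cap H_n)}{\P(W_n)}=\frac{\det(\id-K_0-L_h)}{\det(\id-K_0)}.
\end{equation}
Proposition~\ref{prop:Airy} now gives the first equality in \eqref{continuum}.
For the second, write $D=T^0_{t_1,t_2}-T^h_{t_1,t_2}$ and factor $L_h=UV$ with
\begin{equation}
U(\xi,u)=\Phi_{t_1}^\xi(u)e^{-(C+1)|u|},\qquad V(u,\zeta)=e^{(C+1)|u|}(D\Psi_{t_2}^\zeta)(u).
\end{equation}
By \eqref{Phibound}, and by \eqref{walkbound} with $\gamma=C+2$, both kernels decay exponentially in both variables, so they are Hilbert--Schmidt.
The ratio \eqref{ratio} therefore equals $\det(\id-V(\id-K_0)^{-1}U)_{L^2(\R_-)}$.
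Up to conjugation by $e^{(C+1)|u|}$, the kernel in this determinant is
\begin{equation}
D\Psi_{t_2}(\id-K_0)^{-1}\Phi_{t_1}=K_{t_1,t_1}-T^h_{t_1,t_2}K_{t_2,t_1},
\end{equation}
where we used \eqref{compat}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fdd}]
Adding a time with $u_i=R$ changes neither side of \eqref{fdd}, so we may assume $k\ge2$.
The limit is given by \eqref{ratio} for the barrier on $[t_1,t_k]$ with $h(t_i)=u_i-R$ and $h=0$ elsewhere.
Define $\Phi:L^2(E)\to L^2(\R_+)$, $\Psi:L^2(\R_+)\to L^2(E)$ and $N:L^2(E)\to L^2(E)$ by the kernels $\Phi_{t_i}^\xi(u)$, $\Psi_{t_i}^\zeta(u)$ and $\id_{i<j}T^0_{t_i,t_j}(u,v)$.
The first two are Hilbert--Schmidt.
The third is trace class, being smooth on a compact set, and nilpotent, so $\det(\id+N)=1$.

Up to a null set, $\cC$ is the event that $b$ stays below $0$ and that $(t_i,b(t_i))\in E$ for at least one $i$.
Apply inclusion--exclusion to this union in \eqref{defLh}.
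By the Markov property and \eqref{compat}, the sets of $j+1$ indices contribute $(-1)^j\Phi N^j\Psi$ in total.
Hence $L_h=\Phi(\id+N)^{-1}\Psi$, and \eqref{ratio} equals
\begin{equation}
\det\big(\id-(\id+N)^{-1}\Psi(\id-K_0)^{-1}\Phi\big)_{L^2(E)}=\det\big(\id+N-\Psi(\id-K_0)^{-1}\Phi\big)_{L^2(E)}.
\end{equation}
By \eqref{defKext}, this is $\det(\id-K^\ext)_{L^2(E)}$.
\end{proof}

\section{Proofs of asymptotics}\label{s:proofs}

The scales in \eqref{scales} satisfy
\begin{equation}\label{relations}
n=4\sqrt2\,\sigma^3,\qquad\tau=2\sqrt2\,\sigma^2,\qquad\lambda m=n+\kappa R+\O(1).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:f}]
Let $J_{k,x,y}(z)=z^{-k}(\rho\alpha)^{(x+y)/2}(\rho\beta)^{(x-y)/2}$.
For a vertex $(x,y)$ this function is analytic in $1/\sqrt2<|z|<\sqrt2$.
Its modulus, and its principal branch near $z=1$, make sense for all real $x,y$, and the estimates \eqref{Taylor} and \eqref{dominate} below do not use the parity of $x+y$.
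Let $c>1+t_0$ be a constant to be chosen below.
Moving the contour in \eqref{deff} to the circle of radius $\eta=e^{-c/\kappa}$ gives
\begin{equation}\label{circle}
\kappa f_k(x,y)=\frac1{2\pi}\int_{-\pi\kappa}^{\pi\kappa}\d s\,J_{k,x,y}(e^{-w/\kappa}),\qquad w=c+\I s.
\end{equation}

We first find the limit of the integrand. For $z=e^\theta$,
\begin{equation}
\log(\rho\alpha)=\log(1-\lambda+\lambda e^\theta)=\lambda\theta+\frac{\lambda^2\theta^2}{2\sqrt2}-\frac{\lambda^4\theta^3}{12\sqrt2}+\O(\theta^4),
\end{equation}
and $\log(\rho\beta)$ is the same function of $-\theta$.
Take $\theta=-w/\kappa$. By \eqref{scaling} and \eqref{relations}, for bounded $w,t,u,\xi$,
\begin{equation}\label{Taylor}\begin{aligned}
\log J_{k,x,y}(e^{-w/\kappa})&=(\lambda y-k)\theta+\frac{\lambda^2x\theta^2}{2\sqrt2}-\frac{\lambda^4y\theta^3}{12\sqrt2}+\O(n\theta^4)\\
&=-(R+\xi+u)w+tw^2+\frac{w^3}3+\O(1/\sigma).
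\end{aligned}\end{equation}

Next we dominate the integrand. Let $z=\eta e^{\I\vartheta}$ with $|\vartheta|\le\pi$, and let $n$ be so large that $\eta\ge9/10$.
The function $B=\alpha/\beta$ satisfies
\begin{equation}
|B(z)|^2=\eta^2\bigg(1-\frac{1-\eta^2}{(\eta+\sqrt2)^2-2\sqrt2\,\eta(1-\cos\vartheta)}\bigg).
\end{equation}
Moreover, $\log|\alpha\beta|$ is smooth on $9/10\le|z|\le1$ and even in $\vartheta$.
Hence there are absolute constants $\delta,C_0>0$ such that
\begin{equation}\label{three}
\big|\log|B(z)|\big|\le C_0(1-\eta),\qquad
\bigg|\frac{B(z)}{B(\eta)}\bigg|\le e^{-\delta(1-\eta)\vartheta^2},\qquad
\bigg|\frac{(\alpha\beta)(z)}{(\alpha\beta)(\eta)}\bigg|\le e^{C_0\vartheta^2}.
\end{equation}
Now factor
\begin{equation}
|J_{k,x,y}(z)|=J_{n,x,m}(\eta)\cdot\eta^{n-k}\cdot|B(z)|^{\frac{y-m}2}\cdot\bigg|\frac{B(z)}{B(\eta)}\bigg|^{\frac m2}\bigg|\frac{(\alpha\beta)(z)}{(\alpha\beta)(\eta)}\bigg|^{\frac x2}.
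\end{equation}
The first factor is bounded, by \eqref{Taylor} with $w=c$ and $u=\xi=0$.
The second equals $e^{-c\xi}$, and the third is at most $e^{C_0c|u|/(2\lambda)}$.
For the last two, note that the third bound in \eqref{three} holds for the reciprocal as well, for the same reason.
For large $n$ we have $m\ge\kappa^3$, $1-\eta\ge c/(2\kappa)$ and $|x|\le9t_0\kappa^2$.
With $\vartheta=-s/\kappa$, the product of the last two factors is therefore at most $\exp(-(\delta c/4-9C_0t_0/2)s^2)$.
Choosing $c$ large, we obtain
\begin{equation}\label{dominate}
|J_{k,x,y}(e^{-w/\kappa})|\le Ce^{C|u|-\xi-s^2}\qquad\text{for }|s|\le\pi\kappa.
\end{equation}

Inserting \eqref{dominate} into \eqref{circle} gives the first bound in \eqref{fbound}.
The first limit in \eqref{fconv} follows from \eqref{Taylor} and \eqref{Ait} by dominated convergence.
Finally, $J_{k+l,0,2m}=J_{k,0,m}J_{l,0,m}$.
So the same two estimates give the second bound in \eqref{fbound}, and they show that $\kappa f_{k+l}(0,2m)$ has the limit
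\begin{equation}
\frac1{2\pi\I}\int_{c+\I\R}\d w\,e^{2w^3/3-(2R+\xi+\zeta)w}=K_0(\xi,\zeta).\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:walk}]
(a) Let $\sigma\Delta$ be the largest vertical distance of the stopped walk from its starting point.
The walk makes at most $x_2-x_1=\O(\sigma^2)$ steps, whose vertical parts are independent, centered and bounded by $1$.
By Hoeffding's maximal inequality, $\Delta$ has Gaussian tails uniformly in $n$.
On $\cC_n$ the walk rises above the graph of \eqref{curve}, so $|u|\le\Delta+\|h\|_\infty+1$. Also $|v_n|\le|u|+\Delta$. Thus
\begin{equation}
\id_{\cC_n}e^{\gamma(|u|+|v_n|)}\le e^{\gamma(3\Delta+2\|h\|_\infty+2)},
\end{equation}
and the right-hand side has bounded expectation.
The same argument applies to $b$.

(b) Let $b_n(t)$, $t\in[t_1,t_2]$, be such that the walk has height $m+\sigma b_n(t)$ at the abscissa $\tau t$.
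The vertical part of a step has variance $2\rho$, and the horizontal part has mean $2\rho+2\rho^2=2\sqrt2\rho$.
By Donsker's theorem and the law of large numbers, $b_n$ converges in law, in the uniform topology, to a Brownian motion started at $u$ with variance $\tau/(\sqrt2\sigma^2)=2$ per unit time.

The event $\cC_n$ is determined by the signs of two quantities which differ by $\O(1/\sigma)$ from $\sup b_n$ and $\sup(b_n-h)$.
Both suprema are $1$-Lipschitz functions of the path, whatever $h$ is.
By the continuous mapping theorem, it suffices that neither $\sup b$ nor $\sup(b-h)$ has an atom at $0$.
Each of them is $u$ plus a random variable whose law does not depend on $u$.
A law has at most countably many atoms, so only countably many $u$ are excluded.
\end{proof}

\end{document}
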